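# Finite-size behavior of the multifractal spectrum of time sequences; rigorous results for the Oslo ricepile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fixed-mass (*dual*) spectrum $D(q)$ of $N$ consecutive transit times in an Oslo ricepile of size $L$. Simulations have suggested that $1-D(q)$ is a product of powers of $N$ and $L$. We determine its average, up to factors polynomial in $L$, for all $q>0$ and all $N$ above a fixed power of $L$. The result is not a power law. It is governed by the times needed to uncover buried grains, and it keeps returning to an inverse power of $L$ until $\ln N$ is of order $L^3$. Along the way we prove, up to constants in the exponent, the conjectured law $\exp(-\kappa L^3)$ for the probability of the flattest pile. We also obtain the exact large-$N$ spectrum, both for the pile and for uncorrelated power-law sequences.

## I. INTRODUCTION

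Self-organized criticality [1] is the tendency of some slowly driven systems to settle into a state with fluctuations on all scales. Piles of elongated rice grains are one of its clearest experimental examples [2]. Christensen *et al.* [3] measured the *transit time* $T$ that a grain spends in such a pile, and described it with the cellular automaton now called the Oslo model. Their simulations gave a density with a tail $T^{-\chi}$ for $T>L^\nu$, where $\chi\simeq2.22$ and $\nu\simeq1.30$.

Pastor-Satorras [4] went on to analyze the *sequence* of transit times. For its dual spectrum of generalized dimensions he proposed the relation

$$1-D_{N,L}(q)=N^{-\gamma_1}L^{\gamma_2}\,[1-D_R(q)],\tag{1.1}$$

with $\gamma_1=0.27\pm0.02$ and $\gamma_2=0.32\pm0.02$ fitted at $q=\infty$. The data were first *depleted*, that is, truncated at $L^\nu N^{1/(\chi-1)}$. He attributed the dependence on $L$ to very long correlations. For uncorrelated power-law sequences he found a similar law in $N$, with exponent $0.48\chi-0.82$.

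Later, Dhar [5] proved that the shape of the pile loses all memory after $L(L+1)/2$ additions. Pradhan and Dhar [6] assigned a time scale to each burial depth. They argued that $\Pr(T\geq t)$ decays as $1/t$ up to logarithms, that the residence time at one site has no simple scaling form, and that the flattest pile has probability $\exp(-\kappa L^3)$. They describe these arguments as nonrigorous, and tested the last one numerically [7]. For uncorrelated series, apparent multifractality is now understood as an effect of finite length and heavy tails [8–10]. To our knowledge, however, there is no analytical result on the spectrum of the transit times themselves.

In this paper we replace Eq. (1.1) by a law that can be proved. Following the picture of Ref. [6], we give each position that a mobile grain can occupy a *renewal time*, the inverse of the frequency with which it is empty. If $\tau_-\le N<\tau_+$ are the renewal times adjacent to $N$, we show that

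$$\langle1-D_{N,L}(q)\rangle\approx N^{-j/2}+\Big(\frac{\tau_-}{N}\Big)^j+\frac N{\tau_+}\tag{1.2}$$

up to factors polynomial in $L$. Here $j=2$ for $0<q<\infty$ and $j=1$ for $q=\infty$. We also show that the renewal times extend from powers of $L$ to $\exp(cL^3)$, so that Eq. (1.1) cannot hold asymptotically with any exponents.

The paper is organized as follows. Section II sets up the formalism, and Sec. III collects the properties of the pile that we need. Section IV treats uncorrelated sequences. In Sec. V we prove Eq. (1.2) and draw its consequences. Section VI contains our conclusions, and the renewal times are estimated in the Appendix.

## II. MULTIFRACTAL FORMALISM FOR TIME SEQUENCES

### A. General definitions

Let $t_1,\dots,t_N$ be positive numbers with partial sums $S_n$. The dual measure [4], an instance of an inverse measure [11], gives weight $1/N$ to each point $S_n/S_N$. Let $F(u)$ be the number of these points in $]0,u]$. We cover $]0,1]$ with $K\geq2$ equal boxes, of weights $p_i=[F(i/K)-F((i-1)/K)]/N$, and define

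$$D(q)=\frac1{q-1}\,\frac{\ln\sum_ip_i^q}{\ln(1/K)},\qquad0<q\le\infty,\tag{2.1}$$

taking limits at $q=1$ and $q=\infty$. Thus $\langle D(q)\rangle$ is a quenched average, as in Ref. [4]. The resolution $K$ is arbitrary but fixed.

Ref. [4] estimates dimensions by regression over several box sizes. For a fixed set of sizes this is a linear combination of the quantities (2.1), so our asymptotic formulas and upper bounds carry over by linearity. The lower bounds of Sec. V C concern (2.1) itself.

The letters $c$ and $C$ denote positive constants that depend at most on $q$ and $K$ and may change from line to line. We take $L\geq2$. We write $A\lesssim B$ for $A\le L^CB$, and $A\approx B$ when $A\lesssim B\lesssim A$.

### B. Nearly uniform measures

Put $\delta=\max_i|p_i-1/K|$. A Taylor expansion gives

$$1-D(q)=\frac{qK}{2\ln K}\sum_i\Big(p_i-\frac1K\Big)^2+O(\delta^3),\qquad
1-D(\infty)=\frac K{\ln K}\max_i\Big(p_i-\frac1K\Big)+O(\delta^2).\tag{2.2}$$

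Since $1-D(q)$ is continuous in the weights and positive unless $\delta=0$, compactness yields

$$c\,\delta^j\le1-D(q)\le C\delta^j,\tag{2.3}$$

with $j$ as in Eq. (1.2).

For any $\mu>0$, let $E=\max_n|S_n-n\mu|/(N\mu)$. Then $|S_n/S_N-n/N|\le4E$. Indeed, the left side is at most $2E/(1-E)$ if $E\le1/2$, and it never exceeds 1. Hence $|F(u)/N-u|\le4E+1/N$, and

$$\delta\le\frac8{N\mu}\max_{n\le N}|S_n-n\mu|+\frac2N.\tag{2.4}$$

Now suppose that $\epsilon_N\to0$, that $N\epsilon_N\to\infty$, and that

$$X_N(u)=\frac{S_{\lfloor Nu\rfloor}-\lfloor Nu\rfloor\mu_N}{N\mu_N\epsilon_N}$$

converges in law, in the Skorokhod topology, to a centered Lévy process $X$ with $\langle X(1)^2\rangle=v>0$. Suppose also that $\langle\sup_uX_N(u)^4\rangle$ is bounded. We have

$$\frac{S_n}{S_N}-\frac nN=\epsilon_N\,\frac{X_N(n/N)-(n/N)X_N(1)}{1+\epsilon_NX_N(1)}.$$

Evaluate this at $n=F(u)$ and $n=F(u)+1$, for which $S_n/S_N$ brackets $u$. Since $X$ is almost surely continuous at any given point, the variables $(p_i-1/K)/\epsilon_N$ converge jointly to

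$$\Delta_i=X(1)/K-X(i/K)+X((i-1)/K),\qquad\langle\Delta_i^2\rangle=v(K-1)/K^2.$$

By Eq. (2.4) their fourth moments are bounded, so we may average Eq. (2.2):

$$\langle1-D(q)\rangle\sim\frac{K-1}{2\ln K}\,q\,v\,\epsilon_N^2,\qquad
\langle1-D(\infty)\rangle\sim\frac{K\langle\max_i\Delta_i\rangle}{\ln K}\,\epsilon_N.\tag{2.5}$$

Here and below, $\sim$ means that the ratio tends to 1.

## III. THE OSLO RICEPILE

### A. Stationary state

We number the columns $k=1,\dots,L$ from the open end. Grains are added to column $L$. A column is unstable when its slope exceeds its threshold. It then passes its top grain to the top of column $k-1$, or out of the pile if $k=1$, and draws a new threshold, 1 or 2 with equal probability. We carry out each parallel sweep one toppling at a time, starting from the open end. The addition of grain $n$ and the ensuing relaxation form *avalanche $n$*. The transit time $T_n\geq1$ is the number of avalanches for which grain $n$ is present.

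We use the interface representation [12]. Let $H_k$ count the topplings of column $k$, let $H_{L+1}$ count the additions, and put $H_0=H_1$. Column $k$ has height $k+g_k$, where $g_k=H_{k+1}-H_k$. The dynamics preserves $g_k\geq0$, and we ignore the lowest $k$ grains, which never move. Write the threshold as $1+\omega_k(H_k)$, where the $\omega_k(x)$, $x\in\mathbb Z$, are independent fair bits. Column $k$ is stable when

$$g_k-g_{k-1}=H_{k+1}-2H_k+H_{k-1}\le\omega_k(H_k).\tag{3.1}$$

We apply this definition to arbitrary integer profiles.

If $Q$ is stable at $k$, $H_k=Q_k$ and $H_{k\pm1}\le Q_{k\pm1}$, then $H$ is stable at $k$. It follows that the minimum of two stable profiles is stable, and that the dynamics cannot cross a stable profile from below. This is the least action principle [13]. The strategy of constructing or excluding stable profiles is familiar from activated random walks [14].

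Put

$$V=L(L+1)/2,\qquad m=V+2.$$

Stable profiles have $g_k\le k$, and constant profiles are stable. So there is a least stable profile $H(n)$ with $H_{L+1}=n$, and its entries lie in $[n-V,n]$. A pile started from $g\equiv0$ at least $V$ additions earlier begins below $H(n)$, cannot cross it, and ends stable. Thus $H(n)$, $n\in\mathbb Z$, is the stationary process.

Avalanche $n$ is determined by the bits with $n-m<x\le n$. We therefore have the following form of Dhar's finite memory [5]:

$$\text{avalanches up to }n\text{ are independent of avalanches from }n+m\text{ on.}\tag{3.2}$$

Note that $T_n$ depends only on avalanches $n,n+1,\dots$

If these $Lm$ bits all vanish, avalanche $n$ ends with $g\equiv0$. Hence, at fixed $L$, transit times have exponential tails.

### B. Renewal times

Between avalanches, each grain rests in one of the $V$ *slots* $s=(k,i)$, $1\le i\le k\le L$. We say that $s$ is *renewed* in an avalanche if $g_k<i$ at some moment of it, including the moment before the addition. The probability of this event is denoted by $1/\tau_s$. By the preceding remark,

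$$1\le\tau_s\le2^{Lm}.\tag{3.3}$$

Let $\phi(t)$ be the probability that $s$ is not renewed in $t$ consecutive avalanches. A union bound and (3.2) give

$$1-t/\tau_s\le\phi(t)\le e^{-t/(m\tau_s)}.\tag{3.4}$$

The difference $\phi(t)-\phi(t+1)$ is the frequency of renewals followed by $t$ avalanches without one, so it is nonincreasing in $t$. For $t\le\tau_s/2$ we have $\phi(t)\geq1/2$, while $\phi(\lceil2m\tau_s\rceil)<1/4$. The difference at $t$ is thus at least $1/(12m\tau_s)$.

Each such renewal traps a grain for $t$ avalanches, and no grain visits a slot twice. Since one grain is added per avalanche,

$$\Pr(T\geq t)\geq\frac1{12m\tau_s}\qquad\text{for integers }1\le t\le\tau_s/2.\tag{3.5}$$

In the Appendix we prove that the bottom slots satisfy

$$m^{-1}e^{c\ell^3}\le\tau_{(\ell,1)}\le L^Ce^{C\ell^3},\qquad1\le\ell\le L.\tag{3.6}$$

The probability of the flattest pile, $g\equiv0$, lies between $2^{-Lm}$ and $1/\tau_{(L,1)}$. For large $L$ it is therefore between $e^{-CL^3}$ and $e^{-cL^3}$, as predicted in Ref. [6].

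### C. Sum rule

Let $M_n\in[1,m]$ be the number of grains present just after the $n$th addition. Let $W_n$ be the sum of the remaining transit times of the grains left after avalanche $n$. Then $W_n=W_{n-1}+T_n-M_n$, so

$$\sum_{i=1}^nT_i=n\langle M\rangle+\xi_n+W_n-W_0,\qquad\xi_n=\sum_{i=1}^n(M_i-\langle M\rangle).\tag{3.7}$$

This is the cumulative form of Little's law [15]. It contains the known identity $\langle T\rangle=\langle M\rangle$ [16], so $\langle T\rangle\le m$.

Splitting $\xi_n$ into $m$ sums of independent terms and applying Doob's inequality gives

$$\langle\max_{n\le N}\xi_n^4\rangle\lesssim N^2.\tag{3.8}$$

We also need a lower bound on the fluctuations. The mass $M_{n+1}=1+n-H_1(n)$ is an increasing function of the bits. Increasing functions of independent bits are nonnegatively correlated [17], so $\mathrm{Cov}(M_0,M_n)\geq0$.

Moreover, $H_1(n)=x$ is impossible when $\omega_1(x)=0$ and $\omega_1(x-1)=1$, because lowering $H_1$ by one would preserve stability. No value of $M$ can then have probability above $3/4$, and so $\mathrm{Var}\,M\geq1/8$. It follows that

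$$\langle\xi_n^2\rangle\geq\frac n8,\qquad\frac18\le\sigma_L^2\equiv\sum_{|n|<m}\mathrm{Cov}(M_0,M_n)\le m^3.\tag{3.9}$$

## IV. ANALYTICAL RESULTS FOR SYNTHETIC TIME SEQUENCES

As in Ref. [4], take independent variables with density proportional to $\min[1,(t/t_0)^{-\chi}]$, where $2<\chi<3$, and deplete them at $b=t_0N^{1/(\chi-1)}$. Put

$$\lambda=\frac{\chi-2}{\chi-1}.$$

The mean $\mu_N$ tends to $t_0/(2\lambda)$. The variables $y_n=t_n/b\le1$ satisfy

$$N\Pr(y_n>y)=y^{1-\chi}/\chi,\qquad t_0/b\le y<1.$$

Hence the measures $Ny^2\Pr(y_n\in dy)$ converge weakly, with total mass tending to $2/[\chi(3-\chi)]$, while $N\langle y_n\rangle^2\to0$.

By the classical criterion for triangular arrays [18], the centered partial sums of the $y_n$ converge to a Lévy process whose variance is that mass. The fourth moments of their maxima are bounded by Doob's inequality. Since $b/(N\mu_N)\sim2\lambda N^{-\lambda}$, Eq. (2.5) gives

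$$\langle1-D_N(q)\rangle\sim\frac{4\lambda^2(K-1)}{\chi(3-\chi)\ln K}\;q\,N^{-2\lambda},\qquad
\langle1-D_N(\infty)\rangle\sim A(\chi,K)\,N^{-\lambda},\tag{4.1}$$

with $A>0$.

A renormalized spectrum therefore exists for these sequences, and it is linear in $q$. The asymptotic exponent is not linear in $\chi$, and at finite $q$ it is twice its value at $q=\infty$.

## V. ANALYTICAL RESULTS FOR TRANSIT TIME SEQUENCES

### A. Very long sequences

Fix $L$ and let $N\to\infty$. The $M_n$ are bounded and have a finite range of dependence, so $\xi_{\lfloor Nu\rfloor}/\sqrt N$ converges to a Brownian motion of variance $\sigma_L^2$ [19]. The boundary terms in Eq. (3.7) are negligible, because $\langle\max_{n\le N}W_n^4\rangle\le(N+1)\langle W_0^4\rangle=o(N^2)$. Equations (2.5) and (3.8) then yield

$$\langle1-D_{N,L}(q)\rangle\sim\frac{K-1}{2\ln K}\,\frac{\sigma_L^2}{\langle M\rangle^2}\,\frac qN,\qquad
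\langle1-D_{N,L}(\infty)\rangle\sim\frac{G_K\sqrt K}{\ln K}\,\frac{\sigma_L}{\langle M\rangle\sqrt N},\tag{5.1}$$

where $G_K$ is the mean of the largest of $K$ independent standard normal variables. Because the tails are exponential, depletion at any positive power of $N$ leaves this result unchanged.

The amplitude $\sigma_L^2$ is at most polynomial in $L$. For independent times with the same distribution it would be replaced by $\mathrm{Var}\,T$, which exceeds $e^{cL^3}$ for large $L$ by Eqs. (3.5) and (3.6). Correlations must account for the difference.

To see their range, let $\Gamma(n)=\mathrm{Cov}(T_0,T_n)$. This function is summable, since $\min(T_0,n-m)$ is independent of $T_n$. Equation (3.7) gives $\Gamma(0)+2\sum_{n\geq1}\Gamma(n)=\sigma_L^2$, and positivity of $T$ gives $\Gamma(n)\geq-m^2$. Hence, for small enough $c$,

$$\sum_{n>\exp(cL^3)}\frac{\Gamma(n)}{\Gamma(0)}\le-\frac12+o(1)\qquad(L\to\infty).\tag{5.2}$$

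Very long correlations, as suspected in Ref. [4], are thus present. Their sum is negative, and they reach beyond $\exp(cL^3)$ grains, although the shape of the pile is forgotten after $m$ additions.

### B. The finite-size law and its upper bound

Given $N$, call a slot *fast* if $\tau_s\le N$ and *slow* otherwise. Let $\tau_-$ be the largest fast renewal time and $\tau_+$ the smallest slow one. We set $\tau_-=1$ or $\tau_+=\infty$ when there is none. Our main result is the following.

*For each $q\in\,]0,\infty]$ and $K\geq2$ there is a constant $C$ such that, for all $L\geq2$ and $N\geq L^C$, the undepleted sequence satisfies*

$$L^{-C}\Phi\le\langle1-D_{N,L}(q)\rangle\le L^C\Phi,\qquad\Phi=N^{-j/2}+\Big(\frac{\tau_-}N\Big)^j+\frac N{\tau_+}.\tag{5.3}$$

By Eq. (2.3), it suffices to show that $\langle\delta^j\rangle\approx\Phi$.

Put $w=\lceil4m\tau_-\ln N\rceil$. If $N\le\tau_-^4$, then $\ln N\le4Lm$ by Eq. (3.3). Otherwise $\tau_-<N^{1/4}$. In either case,

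$$w\lesssim\tau_-+N^{1/3}.\tag{5.4}$$

Let $\mathcal G$ be the event that, during avalanches $1,\dots,N+Lw$, no slow slot is renewed and every fast slot is renewed in every $w$ consecutive avalanches. If a slow slot exists, then $\ln N\le Lm$. Hence Eq. (3.4) gives

$$\Pr(\mathcal G^c)\le V(N+Lw)\Big(\frac1{\tau_+}+N^{-4}\Big)\lesssim\frac N{\tau_+}+N^{-2}.\tag{5.5}$$

On $\mathcal G$ the slow slots, say $d$ in number, hold the same grains throughout. Any other grain present at a time $0\le n\le N$ advances at least one column every $w$ avalanches, so it leaves within $Lw$ avalanches. The sum rule for these other grains reads

$$S_n=\sum_{i\le n}(M_i-d)+e_n=n\mu+\xi_n+e_n,\qquad|e_n|\le VLw,\tag{5.6}$$

where $\mu=\langle M\rangle-d$. Each slow slot is empty with probability less than $1/N$, so $\mu\geq1-V/N\geq1/2$.

By Eq. (2.4), $\delta\lesssim(\max_n|\xi_n|+w)/N$ on $\mathcal G$. Elsewhere $\delta\le1$. Equations (3.8), (5.4) and (5.5) now give $\langle\delta^j\rangle\lesssim\Phi$.

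### C. The lower bound

A long transit time opens a hole in the dual measure, but different holes might balance each other. We rule this out by comparing two overlapping sequences. For later use we allow depletion, $t_n=\min(T_n,b)$ with $b\le\infty$.

Fix a slot $s$ and suppose that $\theta=\min(\tau_s,N,b)\geq48Km$. Put

$$a=\lfloor\theta/(24Km)\rfloor\geq2,\qquad t=12ma,\qquad n_0=\lfloor N/K\rfloor\geq2t,$$

and consider the events

$$E_1=\{\max_{1\le n\le a}T_n\geq t\},\qquad E_2=\{S_{n_0+2a}-S_{n_0-a}\le t/2\}.$$

The grains $1\le n\le a$ with $T_n\geq t$ are all in the pile at time $a$, so there are fewer than $m$ of them. Hence, by Eq. (3.5),

$$\Pr(E_1)\geq\frac am\Pr(T\geq t)\geq\frac a{12m^2\tau_s}.$$

Markov's inequality and $\langle T\rangle\le m$ give $\Pr(E_2)\geq1/2$. The event $E_1$ is decided by avalanches up to $a+t$, and $E_2$ by those after $n_0-a\geq a+t+m$. By (3.2) they are independent.

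We claim that on $E_1\cap E_2$ at least one of the sequences $(t_1,\dots,t_N)$ and $(t_{a+1},\dots,t_{a+N})$ has $\delta\geq a/(2N)$. Otherwise both would have $n_0-a\le F(1/K)<n_0+a$, which implies

$$S_{n_0-a}\le\frac{S_N}K,\qquad S_{n_0+2a}-S_a>\frac{S_{N+a}-S_a}K\geq\frac{S_N-S_a}K.$$

Subtracting gives $S_{n_0+2a}-S_{n_0-a}>(1-1/K)S_a\geq t/2$, contrary to $E_2$.

The two sequences have the same law, so $\Pr(\delta\geq a/(2N))\geq\Pr(E_1)/4$. Therefore

$$\langle\delta^j\rangle\gtrsim\frac{\theta^{j+1}}{N^j\tau_s}.\tag{5.7}$$

Now set $b=\infty$, and choose first $\tau_s=\tau_+$ and then $\tau_s=\tau_-$. We obtain

$$\frac N{\tau_+}+\Big(\frac{\tau_-}N\Big)^j\lesssim\langle\delta^j\rangle+N^{-j},\tag{5.8}$$

where the last term covers the case $\tau_-<48Km$.

It remains to obtain the term $N^{-j/2}$. Let

$$Y=\xi_{n_0}-\xi_N/K=(1-1/K)\,\xi_{n_0}-(\xi_N-\xi_{n_0})/K.$$

The covariance of $\xi_{n_0}$ and $\xi_N-\xi_{n_0}$ is at most $m^4$, so Eq. (3.9) gives $\langle Y^2\rangle\geq N/(16K^2)-m^4$. For $N\geq L^C$, Hölder's inequality and Eq. (3.8) then yield

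$$\langle|Y|\rangle\geq\langle Y^2\rangle^{3/2}\langle Y^4\rangle^{-1/2}\gtrsim\sqrt N.$$

On $\mathcal G$, Eq. (5.6) gives $|S_n-S_{n'}|\le m|n-n'|+2VLw$. Also, $S_N/K$ lies between $S_n$ and $S_{n+1}$ for $n=F(1/K)$, and this $n$ is within $N\delta+1$ of $n_0$. Hence $|S_{n_0}-S_N/K|\lesssim N\delta+w$. By Eq. (5.6) again, $|Y|\lesssim N\delta+w$ on $\mathcal G$. Outside $\mathcal G$ we use $|Y|\le mN$.

Averaging, and using Eqs. (5.4), (5.5) and (5.8) with $j=1$, we find

$$N^{-1/2}\lesssim\langle\delta\rangle+\frac wN+\Pr(\mathcal G^c)\lesssim\langle\delta\rangle+N^{-2/3}.$$

When $N$ exceeds a sufficiently large power of $L$, the last term can be absorbed on the left. Thus $\langle\delta^j\rangle\geq\langle\delta\rangle^j\gtrsim N^{-j/2}$. Together with Eq. (5.8), this proves Eq. (5.3).

### D. Breakdown of power-law scaling

Let $L$ be large and $L^C\le n\le e^{cL^3}$. Choose the smallest $\ell$ for which the lower bound in Eq. (3.6) is at least $n$. Then $\ell^3\le C\ln n$, so $n\le\tau_{(\ell,1)}\le n^C$. Taking $N=\lceil\tau_{(\ell,1)}\rceil$ in Eq. (5.3) shows that

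$$\text{each such interval }[n,n^C]\text{ contains an }N\text{ with }\langle1-D_{N,L}(q)\rangle\geq L^{-C}.\tag{5.9}$$

The constant does not depend on $n$. For any $\gamma_1>0$ and any $\gamma_2$, we may take $n$ to be a high power of $L$, and Eq. (1.1) then fails at a length polynomial in $L$. Equation (5.1) excludes $\gamma_1\le0$.

At the same scales, Eq. (3.5) matches Markov's bound $\Pr(T\geq t)\le m/t$ up to a polynomial factor. In this sense the tail exponent is $\chi=2$, as argued in Ref. [6].

The dependence on $N$ is not even monotonic. The largest renewal time $\tau^*$ exceeds $e^{cL^3}$, and there are at most $V$ renewal times. So $[\sqrt{\tau^*},\tau^*]$ contains a gap $]A,B[$ free of them, with $B$ a renewal time and $B/A\geq e^{cL}$. By Eq. (5.3), $\langle1-D\rangle$ is below $e^{-cL}$ at $N=\lceil\sqrt{AB}\rceil$ and is back above $L^{-C}$ at $N=\lceil B\rceil$.

Finally, consider depletion at an integer $b\le N$. This amounts to no longer counting a grain after $b$ avalanches. The sum rule then holds with $W_n\le Vb$, and with masses in $[1,m]$ that are independent at distances of at least $b+m$. Splitting their sum into $b+m$ sums of independent terms and using Eq. (2.4) gives $\langle\delta\rangle\lesssim\sqrt{b/N}$.

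Take the threshold of Ref. [4], $b=\lceil L^\nu N^{1-\lambda}\rceil$, where the value $\chi=2.22$ used there gives $\lambda\simeq0.18$. For a renewal time $\tau_s\geq L^C$ and $N=\lceil\tau_s^{1/(1-\lambda)}\rceil$, we have $\theta=\tau_s$ in Eq. (5.7). At these lengths,

$$N^{-\lambda}\lesssim\langle1-D_{N,L}(\infty)\rangle\lesssim N^{-\lambda/2}.\tag{5.10}$$

Depletion thus produces a power-law decay where the original sequence has none. Its exponent lies between about $0.09$ and $0.18$, limits set by the chosen threshold. The value $0.27\pm0.02$ is therefore not asymptotic for depleted sequences either.

## VI. CONCLUSIONS

We have determined how the dual spectrum of the Oslo transit times depends on the sequence length. Our main result is the two-sided law (5.3). With Eq. (3.6), it shows that the departure from a flat spectrum persists to lengths exponential in $L^3$ and is not monotonic in $N$. A renormalized spectrum does emerge as $N\to\infty$. It is linear in $q$, and its amplitude is fixed by the mass fluctuations of the pile.

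The powers of $L$ in our bounds are large, so the bounds say nothing quantitative about the sizes simulated in Ref. [4]. Equation (1.1) may remain a useful fit in that range. We have not determined the optimal powers, the constant $\kappa$, or whether the spectrum has deep minima already at lengths polynomial in $L$.

## APPENDIX

Here we prove Eq. (3.6). For any profile, $g_k$ denotes its increments.

### 1. Lower bound

For bounded $\ell$ the bound is trivial if $c$ is small. Let $\ell$ be large, and put $h=\lfloor\ell/2\rfloor$ and $U=\lfloor h^2/16\rfloor\geq\ell$. Fix an integer $x$.

Call $(k,y)$ a *source* if $1\le k\le h$, $x-2U\le y<x-U$ and $\omega_k(y)=1$. Each source defines a profile by

$$Q_0=\dots=Q_k=y,\qquad Q_{i+1}=2Q_i-Q_{i-1}+\omega_i(Q_i)\quad(k\le i\le\ell).$$

This profile is stable in columns $1,\dots,\ell$. From $k$ on, its increments are positive and nondecreasing.

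The recursion can be run backward from $(Q_h,Q_{h+1})$, and the first vanishing increment reveals the source. Different sources therefore give different pairs $(Q_h,g_h)$.

Suppose that all these profiles have $Q_{\ell+1}<x$. Then $x-2U\le Q_h<x$ and $1\le g_h<2U/h$, so there are at most $4U^2/h\le Uh/4$ sources. The number of sources is binomial with mean $Uh/2$. By Hoeffding's inequality, the supposition has probability at most $e^{-Uh/8}\le e^{-c\ell^3}$.

Otherwise some $Q$ has $Q_1\le x-\ell$ and $Q_{\ell+1}\geq x$. The profile

$$Q'_k=\min(Q_k,\,x-\ell-1+k),\qquad1\le k\le\ell+1,$$

is stable in columns $1,\dots,\ell$, because $Q'_1=Q_1$ and a linear profile is stable at every $k\geq2$. It has $Q'_{\ell+1}=x$ and $Q'_\ell<x$.

In the remote past $H$ lies below $Q'$, and it cannot cross $Q'$ while $H_{\ell+1}\le x$. So $H_\ell=H_{\ell+1}=x$ never occurs. During a given avalanche $H_{\ell+1}$ has at most $m$ possible values, and hence $1/\tau_{(\ell,1)}\le me^{-c\ell^3}$.

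### 2. Upper bound

We shall force $g_\ell=0$ in $H=H(n)$ by changing $O(\ell^3+\ln L)$ bits. Let $R$ be the least multiple of 80 with $R\geq160(\ell+\ln4m)$. If $R>L$, then $L\le C\ell$ and Eq. (3.3) suffices. Assume therefore that $R\le L$.

*Steep profiles are rare.* In a stable profile the deficits $d_i=i-g_i$ are nondecreasing from $d_0=0$, and $d_i=d_{i-1}$ requires a bit equal to 1. For $d=\lfloor k/10\rfloor$ there are $\binom{k+d}d\le(11e)^{k/10}$ deficit sequences with $d_k\le d$. Each requires at least $0.9k$ such bits. Hence, for given $y$,

$$\Pr(\text{some }Q\text{ stable in }1,\dots,k\text{ has }Q_1=y,\ g_k\geq0.9k)\le(11e)^{k/10}\,2^{-0.9k}\le e^{-k/4}.\tag{A1}$$

*Choice of a ramp.* Define the ramp $\Lambda^y$ by $\Lambda^y_1=y$ and increments $\max(k-\ell,0)$ for $k\le R$. Call $y$ *bad* if, for some $k$ with $40\ell\le k<R$, there is a profile $Q$ stable in columns $1,\dots,k$ such that

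$$g_k\geq k-\ell,\qquad0\le\Lambda_i^y-Q_i\le\ell k\quad(1\le i\le k).\tag{A2}$$

By Eq. (A1), $y$ is bad with probability at most $\sum_{k\geq40\ell}(\ell k+1)e^{-k/4}\le e^{-\ell}$. For different multiples $y$ of $\ell R$ these events involve disjoint bits, so they are independent.

Let $\mathcal A$ be the event that $H$ has $g_{R/2}<0.9\,(R/2)$ and that some $y\in[H_1-R^2/80,\,H_1[$ is not bad. Summing over the possible values of $H_1$,

$$\Pr(\mathcal A^c)\le me^{-R/8}+me^{-\ell\lfloor R/(80\ell)\rfloor}\le\tfrac12.$$

On $\mathcal A$ take the largest such $y$ and write $\Lambda=\Lambda^y$. The deficits of $H$ exceed $R/20$ from column $R/2$ on, and $\ell\le R/80$. Therefore

$$H_{R+1}\le H_1+\frac{R(R+1)}2-\frac{R^2}{40}\le y+\frac{R(R+1)}2-\ell R\le\Lambda_{R+1}.\tag{A3}$$

*Change of bits.* Define $\omega'$ from $\omega$ by two changes:

- set the bits to 1 at the *ramp sites* $(k,\Lambda_k)$, $\ell<k\le R$;
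- set the bits to 0 in the box $k\le\ell$, $y-40\ell^2\le x\le y$.

Let $H'$ be the least stable profile for $\omega'$ with $H'_{L+1}=n$.

The profile $H$ remains stable for $\omega'$, since it lies above the box. The ramp is stable for $\omega'$ in columns $1,\dots,R$. By Eq. (A3), the profile equal to $\min(H,\Lambda)$ up to $R+1$ and to $H$ beyond is stable as well. Hence $H'\le\Lambda$ up to $R+1$, and in particular $H'_1\le y<H_1$.

The profile $H'$ must pass through a ramp site. Otherwise it would be stable for $\omega$, contradicting the minimality of $H$. Let $k+1$ be the first column where it does so. Then $\ell\le k<R$, and $H'$ is stable for $\omega$ in columns $1,\dots,k$.

From $H'_{k+1}=\Lambda_{k+1}$ and $H'_k\le\Lambda_k$ we get $g'_k\geq k-\ell$. Since $g'_i\le i$, each increment of $H'$ exceeds that of $\Lambda$ by at most $\ell$. Thus $H'$ satisfies Eq. (A2).

As $y$ is not bad, we must have $k<40\ell$. By Eq. (A2), $H'$ then lies inside the box in columns $1,\dots,\ell$. The bits vanish there, and Eq. (3.1) forces $g'_\ell=0$.

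*Counting.* The construction involves a fixed finite set of fair bits. There are at most $m+R^2$ values of $y$, and for each of them at most $41\ell^3+R$ specified bits are overwritten. The map $\omega\mapsto\omega'$ is therefore at most $(m+R^2)\,2^{41\ell^3+R}$ to one. We conclude that

$$\frac1{\tau_{(\ell,1)}}\geq\Pr(g_\ell=0)\geq\frac{2^{-41\ell^3-R}}{2(m+R^2)}\geq L^{-C}e^{-C\ell^3},$$

which completes the proof of Eq. (3.6).

## REFERENCES

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] V. Frette *et al.*, Nature **379**, 49 (1996).

[3] K. Christensen, A. Corral, V. Frette, J. Feder, and T. Jøssang, Phys. Rev. Lett. **77**, 107 (1996).

[4] R. Pastor-Satorras, *Multifractal properties of power-law time sequences; application to ricepiles*, arXiv:cond-mat/9709079.

[5] D. Dhar, Physica A **340**, 535 (2004).

[6] P. Pradhan and D. Dhar, Phys. Rev. E **73**, 021303 (2006).

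[7] P. Pradhan and D. Dhar, *Sampling rare fluctuations of height in the Oslo ricepile model*, arXiv:cond-mat/0608144.

[8] W.-X. Zhou, Chaos Solitons Fractals **45**, 147 (2012).

[9] D. Grahovac, M. Jia, N. N. Leonenko, and E. Taufer, arXiv:1310.0333.

[10] J. Kwapień, P. Blasiak, S. Drożdż, and P. Oświęcimka, arXiv:2211.00728.

[11] B. B. Mandelbrot and R. H. Riedi, Adv. Appl. Math. **18**, 50 (1997).

[12] M. Paczuski and S. Boettcher, Phys. Rev. Lett. **77**, 111 (1996); G. Pruessner, Phys. Rev. E **67**, 030301(R) (2003).

[13] A. Fey, L. Levine, and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[14] C. Hoffman, T. Johnson, and M. Junge, *The density conjecture for activated random walk*, arXiv:2406.01731.

[15] P. W. Glynn and W. Whitt, *A central-limit-theorem version of $L=\lambda W$*, Queueing Systems (1986), pp. 191–215.

[16] D. Dhar and P. Pradhan, J. Stat. Mech. P05002 (2004).

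[17] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[18] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed. (Springer, New York, 2002), Chaps. 15 and 16.

[19] P. Billingsley, *Convergence of Probability Measures* (Wiley, New York, 1968), Sec. 20.
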